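\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Gtri}{G_{\Delta}}
\newcommand{\cc}{\mathcal{C}}

\begin{document}

\title{A Short Proof of Irreducibility for Recombination\\ in the Triangular Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
A recombination Markov chain samples districting plans by repeatedly merging two adjacent districts and dividing their union afresh. Cannon proved that such chains are irreducible when a triangle in the triangular lattice is divided into three simply connected districts, each within one vertex of a target size. Her proof sweeps one district across the triangle, and most of its length goes into a case analysis that restores the district sizes after each step.

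We give a short, self-contained proof of the same theorem, together with the same $O(n^3)$ diameter bound for a triangle of side $n$. The case analysis is replaced by one induction, valid in every graph and adapted from Gy\H{o}ri's proof of the Gy\H{o}ri--Lov\'asz theorem. It shows that a surplus vertex can be passed to the district that needs it unless a two-vertex cut is in the way. The only such cuts of the triangle are at its corners.

\section{Introduction}

One way to judge whether a districting plan is gerrymandered is to compare it with many random plans for the same region. Such plans are commonly produced by recombination Markov chains~\cite{recom}. A chain can only sample the plans it can reach, so it matters whether the chain is \emph{irreducible}, that is, whether every plan can be reached from every other. Cannon~\cite{cannon} proved the first result of this kind for large two-dimensional regions under tight size constraints. The purpose of this paper is to prove her theorem in a few pages.

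\subsection{Districts, balance, and recombination}

Let $\Gtri$ be the infinite triangular lattice, and let $T$ be a triangle in it with $n$ vertices on each side. We identify a vertex set with the subgraph it induces. A set is \emph{simply connected} if it is connected and none of its cycles encloses a vertex outside the set.

Fix target sizes $k_1,k_2,k_3$ with sum $|T|=n(n+1)/2$. The state space $\Omega$ consists of the partitions $P=(P_1,P_2,P_3)$ of $T$ into simply connected \emph{districts} with $k_i-1\le |P_i|\le k_i+1$. A \emph{recombination move}, or just a \emph{move}, passes from one member of $\Omega$ to another by redividing the union of two adjacent districts. Moves are reversible, so they are the edges of an undirected graph $G_\Omega$. A recombination chain gives every move positive probability, so it is irreducible exactly when $G_\Omega$ is connected.

\subsection{Results}

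We prove both theorems of~\cite{cannon} under their original hypotheses.

\begin{thm}[Cannon]\label{thm:main}
If $n\ge5$ and $k_1,k_2,k_3\ge n$, then $G_\Omega$ is connected. Hence every recombination Markov chain on $\Omega$ is irreducible.
\end{thm}

\begin{thm}[Cannon]\label{thm:diam}
Under the same hypotheses, $G_\Omega$ has diameter $O(n^3)$.
\end{thm}

\subsection{Related Work}

{\bf The original proof:} We keep the outline of~\cite{cannon}, in which a sweep toward a ground state alternates tower moves with rebalancing. Cannon traces towers back to Luby, Randall and Sinclair~\cite{lrs}. Our Tower Lemma is a version of hers with a shorter proof. The main saving is in rebalancing. In~\cite{cannon} this takes four global cases with many subcases, built on lemmas about alternation, shrinkability, unwinding and cycle recombination, followed by a separate analysis for unbalanced starting partitions. Lemmas~\ref{lem:slide} and~\ref{lem:rebalance} replace all of this. We use no result of~\cite{cannon}.

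{\bf Later results:} Emre, Jerison and Veomett~\cite{ejv} report that Akitaya et al.~\cite{grids} proved, more succinctly than~\cite{cannon}, a version of Theorem~\ref{thm:main} without simple connectivity and without the lower bounds on $n$ and $k_i$, as well as an analogue for rectangular grids; see also~\cite{bud}. We know~\cite{grids} only through these accounts, so we cannot compare the arguments in detail or rule out shared ideas. For exact district sizes, both irreducible chains and partitions admitting no move are known~\cite{ejv,locked}.

{\bf Connected partitions:} Gy\H{o}ri~\cite{gyori} and Lov\'asz~\cite{lovasz} proved that a $k$-connected graph can be partitioned into $k$ connected parts with prescribed sizes and one prescribed vertex in each. The idea of our Sliding Lemma is Gy\H{o}ri's, and its sets $X_x$ are the ``reservoirs'' in the exposition by Hoyer and Thomas~\cite{ht}. We arrange the argument as a direct induction and record what happens when it meets a small cut.

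\subsection{Discussion}

Irreducibility for connected districts does not by itself give Theorem~\ref{thm:main}, because a path between two members of $\Omega$ could leave $\Omega$. Our proof covers both state spaces (Remark~\ref{rem:connected}). It keeps the lower bounds on $n$ and $k_i$, and it does not treat square grids. Since the Sliding Lemma holds in every graph, an extension to other regions would chiefly need a description of their two-vertex cuts and a substitute for towers.

\section{Proof Overview}

Assume the hypotheses of Theorem~\ref{thm:main} from now on. We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. Two disjoint sets \emph{touch} if an edge joins them. The \emph{outside} $O=\Gtri\setminus T$ is connected, and the \emph{boundary} vertices of $T$ are those that touch $O$.

The \emph{excess} of $P_i$ is $|P_i|-k_i$. For $P\in\Omega$, either all excesses are zero and $P$ is \emph{balanced}, or they are $1,0,-1$ in some order. A district is \emph{heavy} if no district has larger excess. A \emph{flip} transfers one vertex to a district it touches. A flip out of a heavy district keeps all sizes in range and makes the receiving district heavy.

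Draw $T$ with its right side vertical, and call its columns $\cc_1,\dots,\cc_n$ from left to right, so that $\cc_1$ is a corner. A set $R$ is \emph{swept} if
\[
\cc_1\cup\dots\cup\cc_{i-1}\ \subseteq\ R\ \subseteq\ \cc_1\cup\dots\cup\cc_i
\qquad\text{for some } 2\le i\le n-2 .
\]

We grow a swept set inside the district containing $\cc_1$. Flips along a straight line add one vertex to it (Lemma~\ref{lem:tower}), but may leave some district $Z$ one vertex short. We then hold $Z$ fixed, treat the surplus vertex as a hole, and move the hole through the other two districts as in a sliding puzzle (Lemma~\ref{lem:slide}). Any amount of sliding costs only one move, since $Z$ does not change. If the hole reaches $Z$, we can restore balance. Otherwise it is trapped in a corner, and we give that corner to a district that has none, which can happen at most twice (Lemma~\ref{lem:rebalance}).

\section{Contacts, Cuts, and Towers}

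\subsection{Simple connectivity and the Contact Lemma}

Given a partition of $T$ into three nonempty connected districts, call the districts and $O$ its four \emph{classes}. A \emph{contact} is a pair of classes that touch.

\begin{lem}[Contact Lemma]\label{lem:contact}
All three districts are simply connected if and only if every class touches at least two others. In particular, a change that keeps the districts connected and loses no contact preserves simple connectivity.
\end{lem}
\begin{proof}
A district is simply connected exactly when its complement in $\Gtri$ is connected. Indeed, a cycle separates its inside from its outside, and since all faces are triangles, a finite component of the complement is enclosed by a cycle of its neighbors. The complement of a district consists of three connected classes, so it is connected exactly when each of them touches another of the three. This holds if every class touches two others. Conversely, every class touches some district, and if it touches no other class then the complement of that district is disconnected.
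\end{proof}

\subsection{Small separators and the Cut Lemma}

\begin{lem}[Cut Lemma]\label{lem:cut}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $|S|\le2$ and $T\setminus S$ is disconnected, then $S$ is the pair of neighbors of a corner, and $T\setminus S$ has two components, one of which is that corner.
\item If $R$ is swept, then $R$ is connected and $T\setminus R$ is $2$-connected.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $S$ has at most one boundary vertex, the rest of the boundary cycle is connected. Each remaining interior vertex reaches it along one of six disjoint lattice rays, so $T\setminus S$ is connected. Hence $S$ consists of two boundary vertices. The interior of $T$ is connected and touches every boundary vertex except the corners. So only a corner can be cut off, and only by its two neighbors.

(b) Every vertex of $R\setminus\cc_1$ has a neighbor in the preceding column, so $R$ is connected. The last two columns of $T$ are spanned by a cycle. Add the other vertices of $T\setminus R$ from right to left. Each has two neighbors in the next column, so each addition preserves $2$-connectivity.
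\end{proof}

\subsection{Flips along a line and the Tower Lemma}

\begin{lem}[Tower Lemma]\label{lem:tower}
Let $X,Y,Z$ be the districts, in any order, of a balanced partition in $\Omega$. Let $u\in X$ and $v\in Y$ be adjacent, and let $L$ be the lattice ray that starts at $v$ and points away from $u$. Suppose that
\begin{itemize}
\item[$(*)$] each common neighbor of $u$ and $v$ either lies in $X\cup O$, or lies in $Z$ and touches $Y\setminus L$.
\end{itemize}
Then there is a sequence of at most $|L\cap T|$ flips of vertices of $L$, staying in $\Omega$, after which $v\in X$ and $X$ is heavy.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.5mm}]
\draw[gray] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\foreach \a in {60,120,180,240,300} \draw[gray] (0,0)--(\a:1);
\draw[very thick,->] (0,0)--(2.4,0) node[right] {$L$};
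\node[vx] at (0,0) {$v$};
\node[vx] at (180:1) {$u$};
\node[vx] at (120:1) {$\ell'$};
\node[vx] at (60:1) {$\ell$};
\node[vx] at (0:1) {$w$};
\node[vx] at (300:1) {$r$};
\node[vx] at (240:1) {$r'$};
\end{tikzpicture}
\caption{The neighbors of $v$ in the proof of Lemma~\ref{lem:tower}.}\label{fig:tower}
\end{figure}

\begin{proof}
Name the neighbors of $v$ in cyclic order $u,\ell',\ell,w,r,r'$, as in Figure~\ref{fig:tower}. The vertex $v$ has a neighbor in $Y$, and by $(*)$ all such neighbors are among $\ell,w,r$. A boundary vertex has two consecutive neighbors in $O$, and $u\notin O$, so
\begin{equation}\label{eq:out}
\text{if $v$ touches $O$, then $\ell\in O$ or $r\in O$.}
\end{equation}

Call $v$ \emph{free} if $Y-v$ is connected and touches each of the classes $Z,O$ that $v$ touches. Flipping a free $v$ into $X$ loses no contact. If also $Y$ is heavy, this flip stays in $\Omega$ and makes $X$ heavy. If $Z$ or $O$ touches $v$ but not $Y-v$, then by $(*)$ and~\eqref{eq:out} it contains one of $\ell,w,r$. Since $w$ is adjacent to $\ell$ and $r$, it follows that \emph{$v$ is free whenever $w\in Y$.}

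We induct on $|L\cap T|$. If $v$ is free, flip it; every district of a balanced partition is heavy. Otherwise $w\notin Y$, and by symmetry we may assume $\ell\in Y$. The class of $w$ then touches $Y-v$. As $v$ is not free, either $Y-v$ is disconnected, which forces $r\in Y$, or the class of $r$ is $Z$ or $O$ and does not touch $Y-v$. Either way $w$ and $r$ are in different classes, so $w\notin O$ by~\eqref{eq:out}.

We check $(*)$ for the pair $v,w$, whose common neighbors are $\ell$ and $r$. It is immediate if $r\in Y\cup O$. If $r\in Z$, then $w\in X$, and we need $r$ to touch $X\setminus L$. Here $r'\notin O$ by~\eqref{eq:out}, and $Z$ does not touch $Y-v$, so $(*)$ for $u,v$ gives $r'\in X$, as needed.

By induction, flips on $L-v$ put $w$ into $Y$ and make $Y$ heavy. They do not affect $(*)$ for $u,v$. Now $v$ is free, and we flip it.
\end{proof}

\section{The Sweep Line Procedure}

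\subsection{Rebalancing: the Sliding Lemma}

In this subsection $G$ is any finite graph, $Z$ is a fixed set of its vertices, and $x_0,y_0\notin Z$ are two fixed vertices called \emph{roots}.

\begin{defn}
A \emph{position} $(X,Y,h)$ is a partition of $G\setminus Z$ into a connected set $X\ni x_0$, a connected set $Y\ni y_0$, and a single vertex $h$, the \emph{hole}. A \emph{slide} leads to another position by adding $h$ to $X$ or $Y$ and removing a different vertex from the same set. That vertex is \emph{vacated} and becomes the hole.
\end{defn}

Slides preserve $|X|$ and $|Y|$ and never vacate a root. For $x\in X$, let $X_x$ be the component of $X-x$ containing $x_0$, with $X_{x_0}=\emptyset$. Define $Y_y$ likewise. A pair $x\in X$, $y\in Y$ divides the other vertices of $G$ into
\[
F=Z\cup X_x\cup Y_y \qquad\text{and}\qquad U=G\setminus(F\cup\{x,y\}),
\]
and the hole lies in $U$.

\begin{defn}
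The pair $(x,y)$ is a \emph{gate} if $x$ is a root or touches $Z\cup Y_y$, and $y$ is a root or touches $Z\cup X_x$. A gate is a \emph{trap} if $F$ and $U$ do not touch.
\end{defn}

\begin{lem}[Sliding Lemma]\label{lem:slide}
From any position, slides lead to a position in which the hole touches $Z$ or there is a trap.
\end{lem}
\begin{proof}
Suppose neither happens in any reachable position. We claim that for every gate $(x,y)$ of a reachable position, \emph{some sequence of slides vacates $x$ or $y$ without vacating any vertex of $F$.} This is absurd for the gate $(x_0,y_0)$.

We prove the claim by induction on $|U|$. The gate is not a trap, so some $u\in U$ touches $F$. We first bring the hole to $u$. If it is not there already, say $u\in X$. Then $u$ does not touch $X_x$, so it touches $Z\cup Y_y$. Also $X_u\supseteq X_x+x$. Thus $(u,y)$ is a gate with a smaller set $U$, and by induction we can vacate $u$ or $y$ without vacating any vertex of $F+x$. If $y$ is ever vacated, we are done.

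We may therefore assume that the hole is at $u$ and that no vertex of $F\cup\{x,y\}$ has been vacated. The sets $X_x$ and $Y_y$ can only have grown. The hole does not touch $Z$, so it touches one of them, say $Y_y$; in particular $y\ne y_0$. Add $u$ to $Y$. If $Y+u-y$ is connected, vacate $y$ and we are done. Otherwise $Y+u-y$ has a component disjoint from $Y_y+u$. Vacate a vertex of that component farthest from $y$ in $Y+u$, which leaves the set connected. Now $(x,y)$ is still a gate, and its new set $F$ contains the original one together with $u$. Induction finishes the proof.
\end{proof}

\subsection{Rebalancing: two cases}

\begin{lem}[Rebalancing Lemma]\label{lem:rebalance}
Let $P\in\Omega$, and let $R\subseteq P_1$ be swept with $|R|\le k_1$. Then at most six moves, all keeping $R$ in the first district, lead from $P$ to a balanced partition.
\end{lem}
\begin{proof}
Suppose $P$ is not balanced. We show that at most two such moves either balance it or increase the number of districts containing a corner. That number lies between $1$ and $3$, so three repetitions suffice.

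Let $Z$ be the district of excess $-1$. Form $G$ from $T$ by contracting $R$ to one vertex $\rho$, which we count as a corner. Choose a root in each district other than $Z$. For $P_1$ choose $\rho$. For any other district choose a corner if it has one, failing that a boundary vertex, and failing that any vertex. So a district that keeps its root cannot lose its last corner or its contact with $O$.

Since $|R|\le k_1$, the district of excess $1$ has at least two vertices in $G$. Remove a non-root leaf of one of its spanning trees to obtain a position. Slide as in Lemma~\ref{lem:slide}, stopping at the first position $(X,Y,h)$ in which the hole touches $Z$ or there is a trap. Viewed in $T$, the sets $X$ and $Y$ have exactly the target sizes of their districts. No earlier hole touched $Z$, so
\begin{equation}\label{eq:same}
\text{every neighbor of $Z$ other than $h$ is in the same class as in $P$.}
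\end{equation}
Any member of $\Omega$ that agrees with $P$ on the district $Z$ and on the two roots is at most one move from $P$. (If $T\setminus Z$ is disconnected, it is $P$ itself.)

\medskip
\underline{\it Case 1: $h$ touches $Z$.} Then $h$ has just been vacated for the first time. Return it to the set it left, and call the resulting partition $P'$. Its districts are connected and it has every contact of $P$: those of $Z$ by~\eqref{eq:same}, the other contacts of $O$ by the choice of roots, and the remaining one because it exists exactly when $T\setminus Z$ is connected. So $P'\in\Omega$. Flipping $h$ into $Z$ gives the balanced partition $(X,Y,Z+h)$. The district that loses $h$ still touches it, so this partition has every contact of $P$ except possibly the one between $X$ and $Y$. If it is in $\Omega$, we are done.

Otherwise that contact has been lost, so $h$ touches both $X$ and $Y$. By Lemma~\ref{lem:contact} one of them, say $Y$, touches no class except $Z+h$. Its district therefore did not touch $O$ in $P$. Hence it is not $P_1$, and by Lemma~\ref{lem:contact} the other two districts did touch $O$, so $X$ and $Z$ still do.

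Among the vertices of $Y+h$ that touch $Z$, let $w$ be one farthest from $h$ within $Y+h$. A component of $Y+h-w$ not containing $h$ would consist of vertices farther from $h$ than $w$. It would touch neither $Z$ nor $X$, making $w$ a cut vertex of $T$, contrary to Lemma~\ref{lem:cut}(a). So $w\neq h$ and $Y+h-w$ is connected. Move from $P$ to $(X,Y+h,Z)$, and then to the balanced partition $(X,Y+h-w,Z+w)$. Both are in $\Omega$ by Lemma~\ref{lem:contact}, since the first and third listed districts touch both $O$ and $h$.

\medskip
\underline{\it Case 2: $h$ does not touch $Z$, and $(x,y)$ is a trap.} Then $\{x,y\}$ separates $F$ from $U$ in $G$. By Lemma~\ref{lem:cut}(b) neither $x$ nor $y$ is $\rho$, so $\{x,y\}$ also separates $T$. Since $F\supseteq Z$ and $|Z|\ge n-1>1$, Lemma~\ref{lem:cut}(a) shows that $U=\{h\}$ is a corner with neighbors $x$ and $y$. These are adjacent boundary vertices, so $X$, $Y$ and $O$ touch pairwise. With~\eqref{eq:same}, this shows that adding $h$ to either $X$ or $Y$ gives a member of $\Omega$. If one of these two districts had no corner in $P$, give it $h$ and we are done.

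Otherwise the three corners are $h$ and the two roots. So $Z$ has no corner, and $x$ and $y$ are not roots. As $U=\{h\}$, the sets $X-x=X_x$ and $Y-y=Y_y$ are connected. Suppose neither $x$ nor $y$ touches $Z$. Since $(x,y)$ is a gate, each of
\[
\{x\},\quad \{y\},\quad O
\qquad\text{then touches each of}\qquad
\{h\},\quad X-x,\quad Y-y .
\]
This is a $K_{3,3}$ minor in the planar graph $\Gtri$, which is impossible. So one of them, say $x$, touches $Z$. Move from $P$ to $(X+h,Y,Z)$, and then to $(X-x,Y,Z+x+h)$. The excesses are now $-1,0,1$, and every district is connected and contains a corner. Each district touches $O$ and another district, so the partition is in $\Omega$ by Lemma~\ref{lem:contact}.
\end{proof}

\subsection{Completing the sweep}

Order the vertices of $T$ column by column from the left, reading the columns alternately downward and upward. This order is a Hamiltonian path from one corner to another. For a permutation $abc$ of $123$, the \emph{ground state} $\sigma_{abc}$ gives the first $k_a$ vertices to $P_a$, the next $k_b$ to $P_b$, and the rest to $P_c$. It is in $\Omega$ by Lemma~\ref{lem:contact}, since $P_a$ and $P_c$ each touch $O$ and $P_b$. One move exchanges two consecutive indices, so any two ground states are at most three moves apart.

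\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to connect each $P\in\Omega$ to a ground state. Number the districts so that $\cc_1\subseteq P_1$, and balance $P$ by Lemma~\ref{lem:rebalance} with $R=\cc_1$. Let $I$ be the set of the first $k_1$ vertices. Once $P_1=I$, at most one more move reaches $\sigma_{123}$. Until then we repeat the following \emph{round}.

The first vertex outside $P_1$ belongs to $I$. Let $\cc_i$ be its column. The last two columns have only $2n-1<k_2+k_3$ vertices, so $2\le i\le n-2$. The connected set $P_1$ properly contains $\cc_1\cup\dots\cup\cc_{i-1}$, so it meets $\cc_i$. Choose $v\in\cc_i\setminus P_1$ as follows.
\begin{enumerate}[label=(\roman*)]
\item If the first vertex of $\cc_i$ is not in $P_1$, let $v$ immediately precede the first vertex of $\cc_i\cap P_1$.
\item Otherwise let $v$ be the first vertex outside $P_1$.
\end{enumerate}
Let $R$ consist of $v$ and the vertices of $P_1$ before it. Then $R$ is swept. In both cases $P_1$ has a vertex after $v$, so $|R|\le k_1$.

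In both cases $v$ also has a neighbor $v'\in\cc_i\cap P_1$. Let $u$ be their common neighbor in $\cc_{i-1}$. The common neighbors of $u$ and $v$ are $v'$ and a vertex of $\cc_{i-1}\cup O$, so Lemma~\ref{lem:tower} applies with $X=P_1$. It puts $v$ into $P_1$ and otherwise changes only columns to the right of $\cc_i$. Now $R\subseteq P_1$, and we end the round by applying Lemma~\ref{lem:rebalance} to $R$.

No round disturbs the columns before $\cc_i$. A round of type (i) moves the first vertex of $\cc_i\cap P_1$ earlier. Once that vertex is the first of its column, all further rounds for the column have type (ii), and each lengthens the initial segment of the order contained in $P_1$. So fewer than $2i$ rounds are spent on $\cc_i$, and $P_1=I$ after fewer than $n^2$ rounds in all.
\end{proof}

\begin{rem}\label{rem:connected}
The proof also applies when districts are only required to be connected. Every partition constructed above has connected districts of permitted sizes. The appeals to Lemma~\ref{lem:contact} then become unnecessary, and Case~1 of Lemma~\ref{lem:rebalance} ends after its first paragraph.
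\end{rem}

\section{Bounding the Diameter}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
A round uses at most $n$ flips for the tower and six moves for rebalancing. There are fewer than $n^2$ rounds, with at most six moves before them and one after. So every partition is within $n^2(n+6)$ moves of a ground state, and the diameter of $G_\Omega$ is at most $2n^2(n+6)+3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{grids}
H.~A. Akitaya et al.
Redistricting in triangular and square grids, 2026.
Title given from memory; results as reported in~\cite{bud,ejv}.

\bibitem{bud}
H.~A. Akitaya, S.~Cannon, G.~Herschlag, G.~Schoenbach, K.~Tapp, and J.~Tucker-Foltz.
The balanced up-down walk.
arXiv:2602.11993, 2026.

\bibitem{cannon}
S.~Cannon.
Irreducibility of recombination Markov chains in the triangular lattice.
arXiv:2305.17239, 2023.

\bibitem{recom}
D.~DeFord, M.~Duchin, and J.~Solomon.
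Recombination: A family of Markov chains for redistricting.
\emph{Harvard Data Science Review}, 3(1), 2021.

\bibitem{ejv}
M.~Emre, D.~C. Jerison, and E.~Veomett.
Connectivity of districting metagraphs.
arXiv:2606.10152, 2026.

\bibitem{gyori}
E.~Gy\H{o}ri.
On division of graphs to connected subgraphs.
In \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, pages 485--494. North-Holland, 1978.

\bibitem{ht}
A.~Hoyer and R.~Thomas.
The Gy\H{o}ri--Lov\'asz theorem.
arXiv:1605.01474, 2016.

\bibitem{lovasz}
L.~Lov\'asz.
A homology theory for spanning trees of a graph.
\emph{Acta Math. Acad. Sci. Hungar.}, 30:241--251, 1977.

\bibitem{lrs}
M.~Luby, D.~Randall, and A.~Sinclair.
Markov chain algorithms for planar lattice structures.
\emph{SIAM J. Comput.}, 31(1):167--192, 2001.

\bibitem{locked}
J.~Tucker-Foltz.
Locked polyomino tilings.
arXiv preprint, 2023.

\end{thebibliography}

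\end{document}
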